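\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assume}{Assumption}
\newtheorem{mech}{Mechanism}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PR}{\mathrm{PR}}\newcommand{\SR}{\mathrm{SR}}\newcommand{\MC}{\mathrm{MC}}
\DeclareMathOperator*{\avg}{avg}

\title{Mechanisms for a Forward-Looking Agent:\\Beyond Full Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

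\begin{document}
\maketitle

\begin{abstract}
A principal without a prior can try to learn from data. Usually, however, the data are produced by the agent, who may distort them in order to be treated better later. Earlier prior-free mechanisms for general principal-agent games avoid this problem by observing the state and ignoring the agent's behavior. We determine what the principal can achieve when he cannot avoid it. In every finite game, with bandit feedback or any richer feedback, his minimax regret against a fully patient and privately informed agent converges to the value of a static screening problem. Our mechanism uses messages and a vanishing bonus. It works on arbitrary state sequences, under a belief-free no-regret condition that follows from Bayesian rationality. The matching lower bound covers all mechanisms with a vanishing bonus and needs only finitely many i.i.d.\ environments. In the limit, then, adversarial states cost nothing, and the whole loss comes from the agent's ability to imitate other agents undetectably.
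\end{abstract}

\section{Introduction}

Optimal mechanisms tend to depend on a distribution that the designer does not know. Camara, Hartline, and Johnsen \cite{CHJ}, henceforth CHJ, proposed to replace this knowledge with repeated interaction. A principal and an agent play a Stackelberg game $T$ times along an arbitrary sequence of states. The principal tries to do as well as he would have done under the best fixed policy.

The mechanisms of CHJ, and the later ones of Collina, Roth, and Shao \cite{CRS}, are \emph{nonresponsive}: they use past states and disregard what the agent did. This is what makes a no-regret assumption on the agent credible. It also requires the principal to see the state, which he often does not. An employer sees output rather than the difficulty of the task. If he learns from output, the agent controls his data, and she may rationally accept regret today to obtain better terms tomorrow. CHJ leave open the case of bandit feedback, as well as the case of an agent who strategically hides her information. For both, they identify the missing piece as a theory of behavior under responsive mechanisms.

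This paper supplies such a theory for finite games and uses it to determine the principal's optimal long-run guarantee. The agent may be fully patient and arbitrarily well informed. Payoffs need no alignment or stability condition.

\paragraph{Running Example.}
We use a contracting game from CHJ. A job is trivial, moderate, or impossible. The agent can shirk for free or work at cost $1$. Trivial jobs always succeed, impossible jobs always fail, and moderate jobs succeed if she works. Success is worth $2$ to the principal, and a policy is a wage paid on success. He sees only whether the job succeeded.

Let the available wages be $0$, $1$, and $3/2$, and suppose the agent works when indifferent. In environment A, every job is moderate and the best wage is $1$. In environment B, an unpredictable third of the jobs are impossible, the rest are moderate, and the best wage is $3/2$. Against a myopic agent, a bandit algorithm would find the best wage. But a patient agent in A can work two thirds of the time and reproduce the feedback from B exactly. The principal must either leave her a rent in A or forgo some work in B. Every mechanism therefore has regret of at least $1/6$ per period in one of the two. In contrast, if the only wages are $0$ and $1$, vanishing regret turns out to be possible on every sequence of jobs. We want a criterion that separates such cases.

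\paragraph{The Cost of Imitation.}
The example suggests a static problem. A \emph{type} is a distribution of states together with an information structure for the agent. A \emph{menu} tells each type which policies she will face and how she should respond. It must deter every type from posing as another type whose feedback she can reproduce. It must also provide threats that deter deviations the principal can detect. The \emph{cost of imitation} $\rho^*$ is the least worst-case regret of such a menu. Its definition involves no time and no learning.

\paragraph{Forward-Looking Agents.}
Our mechanism asks the agent for a forecast in each period and then recommends a response. We assume that she has some forecasts, the same under every mechanism, with two properties. They are calibrated conditional on her own behavior. And she does about as well as she would have done by reporting them and obeying, \emph{taking into account how the mechanism would have reacted}. A rational Bayesian has such forecasts. An agent with no model of the states can obtain them on every sequence.

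\paragraph{Main Results.}
Theorem \ref{T1} shows that $\rho^*$ is a lower bound. It holds even for a principal who knows that the states are i.i.d.\ and has a correct prior over finitely many possible environments.

Theorem \ref{T2}, the main contribution, turns an optimal static menu into a mechanism for arbitrary state sequences. The mechanism pays the agent a small share $\eta$ of the principal's payoff. Write $\MC$ for the agent's miscalibration and $\SR$ for her regret relative to sincere play. The principal's regret is at most
\[
\underbrace{\rho^*}_{\text{cost of imitation}}+\underbrace{\eta}_{\text{bonus}}
+\frac1\eta\Bigg(\underbrace{\SR+T^{o(1)}\MC}_{\text{agent's errors}}
+\underbrace{O\Big(\sqrt{\tfrac{\log\log T}{\log T}}\Big)}_{\text{gain from manipulation}}\Bigg).
\]
Theorem \ref{T3} concludes that the minimax regret converges to $\rho^*$. In particular, no-regret mechanism design is possible if and only if $\rho^*\le0$. If the agent is willing to play sincerely whenever this is almost optimal, no bonus is needed and the feedback can be completely arbitrary.

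The difficulty lies in the upper bound. On an arbitrary sequence the agent has no type to announce, since she may not know what is coming. The mechanism must react to her reports with a lag, and she can exploit the lag. It must also tolerate statistical error, although a menu can be discontinuous in the type. We show that exploiting one lag and one tolerance earns her little more than \emph{sincere} play would earn with a longer lag and a looser tolerance. Choosing both at random makes her gains telescope.

\paragraph{Additional Related Work.}
Patient agents are known to obstruct learning in pricing \cite{ARS}. General positive results usually assume discounting or limited foresight \cite{HLNW,HK}. Chassang \cite{Chassang} and Collina, Gupta, and Roth \cite{CGR} allow patient agents and nonstationary states in particular contracting problems.

Two papers are closest in aim. Balseiro, Kim, and Russo \cite{BKR} study minimax regret against a patient agent with i.i.d.\ private shocks, where the principal sees only her reports. They identify games in which repeating a one-period mechanism is optimal. Arunachaleswaran, Collina, and Schneider \cite{ACS} optimize a learning algorithm against a strategic opponent with fixed but unknown payoffs and observed actions. Our characterization allows hidden actions, arbitrary feedback, and arbitrarily changing private information at once.

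Several of our tools are borrowed. Review strategies and quotas are due to Radner \cite{Radner} and Jackson and Sonnenschein \cite{JS}; see \cite{ET,BK} for known Markov chains and for misspecified distributions. Direct mechanisms with recommendations come from Myerson \cite{Myerson}, and the role of undetectable deviations from \cite{Lehrer,RT,Rahman}. Our threats follow the theory of approachability under partial monitoring \cite{Rustichini,Perchet} and use weak calibration \cite{KF}. Madar\'asz and Prat \cite{MP} use profit sharing to repair approximate incentives. Telescoping over time scales appears in selective prediction \cite{Drucker,QV} and swap regret minimization \cite{DDFG,PR}. Here it is used to bound the gain from manipulating a mechanism.

\paragraph{Organization.}
Section \ref{S2} defines the stage game and $\rho^*$. Section \ref{S3} defines the repeated game and states the lower bound. Section \ref{S4} develops the behavioral assumptions, Section \ref{S5} presents the mechanism, and Section \ref{S6} concludes. Appendix \ref{A1} treats contracts and persuasion, Appendix \ref{A2} the agent's learning problem, and Appendix \ref{A3} the principal's forecasts. Appendix \ref{A4} contains the remaining proofs.

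\section{Stage Game}\label{S2}

There are finite sets of policies $\cP$, responses $\cR$, states $\cY$, and feedback symbols $\cS$. The principal (he) picks $p\in\cP$. The agent (she) sees $p$ and picks $r\in\cR$. In state $y$, she receives $U(r,p,y)\in[0,1]$ and he receives $V(r,p,y)\in[0,1]$. He observes only a symbol drawn from $Q(r,p,y)\in\Delta(\cS)$. He compares his performance to a nonempty set of policies $\cP_0\subseteq\cP$. These primitives are known, and the constants in $O(\cdot)$ depend only on them.

The next assumption says that the principal sees his own payoff, possibly with noise. It is used only to pay the bonus.

\begin{assume}[At Least Bandit Feedback]\label{As1}
There is a function $\hat V:\cP\times\cS\to[0,1]$ with $\E_{s\sim Q(r,p,y)}[\hat V(p,s)]=V(r,p,y)$ for all $r,p,y$.
\end{assume}

We describe the agent's information together with her behavior under the benchmark policies. A \emph{label} is a map $c:\cP_0\to\cR$, and $\cC$ is the set of labels. Unless stated otherwise, $\|\cdot\|$ is the $l_1$ norm.

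\begin{defn}[Signals and Types]
A \emph{signal} is a vector $w\in\mathbb{R}_+^{\cC\times\cY}$ that is supported on a single label $c$ and satisfies
\[
c(p)\in\arg\max_{r\in\cR}\sum_y w(c,y)U(r,p,y)\qquad\text{for all }p\in\cP_0 .
\]
A \emph{type} is a finite list $\pi=(w_i)_{i\in I}$ of signals whose sum $\bar\pi$ is a probability distribution.
\end{defn}

Thus $\|w_i\|$ is the probability of signal $i$, the normalized vector gives the posterior, and the label records how ties are broken. The principal's payoff from the best fixed policy is $\phi(\bar\pi)$, where
\[
\phi(w)=\max_{p\in\cP_0}\sum_{c,y}w(c,y)V(c(p),p,y).
\]
The function $\phi$ is convex and $1$-Lipschitz.

An \emph{instruction} $a=(p,r)\in\cA=\cP\times\cR$ is a policy with a recommended response. A \emph{lottery} is a distribution $x\in\Delta(\cA)$. A \emph{rule} $d:\cA\to\cR$ says what the agent actually does after each instruction. Let $\cD$ be the set of rules, and let $d_0(p,r)=r$ be the obedient rule.

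\begin{defn}[Plays and Flags]
A \emph{play} is a vector $z=(z_d)_{d\in\cD}$ in which each $z_d$ is a finite sum of signals. Its utility under lottery $x$ and its \emph{flag} $F(z)\in\mathbb{R}^{\cA\times\cS}$ are
\[
U(x,z)=\sum_{a=(p,r)}x(a)\sum_{d,c,y}z_d(c,y)U(d(a),p,y),\qquad
F(z)_{a}=\sum_{d,c,y}z_d(c,y)Q(d(a),p,y).
\]
We define $V(x,z)$ in the same way. A signal $w$ is identified with the play that has $z_{d_0}=w$ and is zero elsewhere.
\end{defn}

The flag lists the feedback that a play would produce after each instruction. For flags we use the norm $\|f\|=\max_a\|f_a\|_1$. The three maps above extend linearly to all vectors $z$ and are $1$-Lipschitz in $z$. Plays with equal flags have equal total mass. The set $\cZ$ of plays is a polyhedral cone, so $\cF=\{F(z):z\in\cZ,\|z\|=1\}$ is a polytope.

A type $\pi=(w_j)_{j\in J}$ \emph{generates} the plays $(z^i)_{i\in I}$ if there are distributions $\kappa(\cdot\mid j)\in\Delta(I\times\cD)$ with $z^i_d=\sum_j\kappa(i,d\mid j)w_j$. That is, after signal $j$ she announces a random $i$ and adopts a random rule $d$.

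\begin{defn}[Menus]
A \emph{menu} assigns a lottery $x^\pi_i$ to each signal $i$ of each type $\pi$, and a lottery $x^f$, called a \emph{threat}, to each $f\in\cF$. Let
\[
u(\pi)=\sum_iU(x_i^\pi,w_i),\qquad v(\pi)=\sum_iV(x_i^\pi,w_i).
\]
The menu is \emph{incentive compatible} if the following hold.
\begin{itemize}
\item[(IC1)] Suppose $\pi$ generates $(z^i)_{i\in I}$, and $\pi'=(w_i)_{i\in I}$ is a type with $F(z^i)=F(w_i)$ for all $i$. Then $\sum_iU(x_i^{\pi'},z^i)\le u(\pi)$. In this situation we say that $\pi$ \emph{imitates} $\pi'$.
\item[(IC2)] Suppose $\pi$ generates a single play $z$. Then $U(x^{F(z)},z)\le u(\pi)$.
\end{itemize}
\end{defn}

\begin{defn}[Cost of Imitation]
The \emph{cost of imitation} is
\[
\rho^*=\min_{\text{incentive compatible menus}}\ \sup_\pi\ \big(\phi(\bar\pi)-v(\pi)\big).
\]
\end{defn}

Always using one policy and recommending a best response is incentive compatible. Menus form a compact product of simplices, and each constraint is a linear inequality in finitely many coordinates. Hence the minimum is attained and lies in $[-1,1]$. It can be negative, because a menu can outperform every fixed policy.

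\section{Repeated Game}\label{S3}

In period $t$, the two parties first exchange finitely many messages from finite sets. The principal then announces $p_t$, the agent chooses $r_t$, and both observe $s_t\sim Q(r_t,p_t,y_t)$. The agent also observes $y_t$ at the end of the period. After period $T$, the principal may pay a bonus of $\beta\ge0$ per period. With $\bar U$ and $\bar V$ denoting time-averaged utilities, the final payoffs are $\bar U+\beta$ and $\bar V-\beta$. A \emph{mechanism} commits the principal to his messages, policies, and bonus as randomized functions of what he has seen.

An \emph{environment} is a probability space with a filtration $(\cI_t)$ and states $y_{1:T}$, where $y_t$ is $\cI_{t+1}$-measurable. The agent knows $\cI_t$ at the start of period $t$. The environment is unaffected by play. It is independent of the mechanism's coins and of the noise in the feedback. There is no other restriction. For example, the states may form any fixed sequence, and the agent may or may not foresee them.

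A \emph{learner} specifies the agent's strategy under each mechanism. Let $c_t(p)$ be her response in period $t$ under the mechanism that always uses $p\in\cP_0$. Since she sees the states, she can simulate these counterfactual runs. We therefore treat the label $c_t$ as an $\cI_t$-measurable part of the environment. Let $\omega_t\in\mathbb{R}^{\cC\times\cY}$ be the unit vector at $(c_t,y_t)$, and let $\bar\omega$ be its time average.

\begin{defn}[Principal's Regret]
The \emph{principal's regret} is $\PR=\E[\phi(\bar\omega)-\bar V+\beta]$.
\end{defn}

As in CHJ, this is a policy regret. Each fixed policy is evaluated at the responses it would have induced.

\begin{defn}[Rationality]
A learner is \emph{$\epsilon$-rational} if $\E[\omega_t\mid\cI_t]$ is almost surely a signal for every $t$, and her strategy under the actual mechanism maximizes $\E[\bar U+\beta]$ to within $\epsilon$. It is \emph{rational} if $\epsilon=0$.
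\end{defn}

The first condition says that she best responds under each fixed policy.

Every type $\pi=(w_i)$ defines an \emph{i.i.d.\ environment}. The triples $(i_t,c_t,y_t)$ are drawn independently with probabilities $w_i(c,y)$, and the agent sees $i_t$ at the start of period $t$. These simple environments already force regret $\rho^*$.

\begin{theorem}[Lower Bound]\label{T1}
For every $\rho<\rho^*$, there are a constant $\epsilon>0$ and a finitely supported prior over types with the following property. Take any $T$, any mechanism with $\beta\le\epsilon$, and any $\epsilon$-rational learner for the i.i.d.\ environment of each type. Then the principal's regret, averaged over the prior, exceeds $\rho$.
\end{theorem}

\section{Behavioral Assumptions}\label{S4}

Rationality presumes that the agent knows the law of the environment. We now give a weaker condition that does not. It applies to \emph{direct} mechanisms, responsive or not.

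Fix $\delta>0$. Let $\Theta$ be a finite set of signals of mass one, such that every signal of mass one is within $\delta$ of some element. Write $n=|\Theta|$. In a direct mechanism, the agent sends one message $m_t\in\Theta$ and the principal replies with an instruction $a_t$. We represent her strategy as a choice of $m_t$ and of a rule $d_t$, both made before she sees $a_t$. Then $r_t=d_t(a_t)$.

\begin{defn}[Forecasts and Sincerity]
\emph{Forecasts} are $\cI_t$-measurable random variables $\theta_t\in\Theta$. Given forecasts, the \emph{sincere} strategy sets $m_t=\theta_t$ and $d_t=d_0$ in every period.
\end{defn}

Forecasts belong to the environment, so they are the same under every mechanism. Divide time into consecutive \emph{windows} of $L$ periods.

\begin{defn}[Miscalibration and Sincerity Regret]
Put two periods in the same group if they lie in the same window and share the same $(\theta_t,m_t,d_t)$. The \emph{miscalibration} and the \emph{sincerity regret} of a strategy are
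\[
\MC=\frac1T\,\E\sum_{\text{groups }G}\Big\|\sum_{t\in G}(\omega_t-\theta_t)\Big\|,
\qquad
\SR=\E_{\text{sincere}}[\bar U+\beta]-\E[\bar U+\beta].
\]
\end{defn}

Our behavioral assumption is that both quantities are small for some forecasts. Low miscalibration plays the role of counterfactual internal regret in CHJ. It says that neither her actual behavior nor her behavior under fixed policies reveals information beyond $\theta_t$, and that the latter is roughly optimal given $\theta_t$. Sincerity regret is a policy regret against one alternative. She is free to manipulate the mechanism in any way that pays.

\begin{prop}\label{P1}
Fix any direct mechanism, and let $L$ divide $T$.
\begin{enumerate}
\item An $\epsilon$-rational learner has forecasts for which $\SR\le\epsilon$. With these forecasts, every strategy has $\MC\le\delta+O(n/\sqrt L)$.
\item There is a learner, using only past states and her own coins, with $\SR=0$ and $\MC\le\delta+O(L^{-\alpha})$ on every state sequence. Here $\alpha>0$ depends only on $|\cY|$.
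\end{enumerate}
\end{prop}

\section{Mechanism for a Forward-Looking Agent}\label{S5}

We begin with the parameters. Hoffman's error bound \cite{Hoffman}, applied to the polyhedral cone $\cZ$ and the linear map $F$, gives a constant $H\ge1$ such that
\begin{equation}\label{Hof}
\min\{\|z'-z\|:z'\in\cZ,\ F(z')=f\}\le H\|F(z)-f\|\qquad\text{for all }z\in\cZ,\ f\in F(\cZ).
\end{equation}
For an integer $K\ge2$ and levels $k=1,\dots,K+1$, set
\[
\Lambda_k=(HK)^{K+1-k},\qquad\Lambda=\Lambda_1,\qquad\tau=\frac1{K\Lambda},\qquad\delta=\frac\tau K .
\]
Take $\Theta$ as small as possible. Let $\cG\subseteq\cF$ be a smallest set whose open $\tau$-balls cover $\cF$, and let $M=\lceil nK+|\cG|/\tau^2\rceil$. Standard covering bounds give $\log M=O(K\log K)$. For large $T$, let $K$ be the largest integer with $M^K\le\sqrt T$, and let $L=\lfloor T/M^K\rfloor$. Then
\begin{equation}\label{sizes}
K=\Omega\Big(\sqrt{\tfrac{\log T}{\log\log T}}\Big),\qquad \max\{n,K,1/\delta\}\le M=T^{o(1)},\qquad L\ge\lfloor\sqrt T\rfloor .
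\end{equation}
We take $T=LM^K$. In general, fewer than $\sqrt T$ periods are left over. Using a fixed instruction in those periods changes each average below by $O(T^{-1/2})=o(\delta)$.

The mechanism needs a version of the optimal menu that tolerates errors. Call $q\in\Delta(\Theta\times\cD)$ a \emph{plan}. It describes the forecasts the agent holds, and the rules she uses, over some set of periods. We write $q^\Theta$ for its marginal on $\Theta$ and read $q$ as the play $z_d=\sum_\theta q(\theta,d)\theta$. For a histogram $\mu\in\Delta(\Theta)$, let $\bar\mu=\sum_m\mu(m)m$. From now on, $x^f$ denotes the threats of a fixed optimal menu.

\begin{lemma}\label{L1}
There are concave Lipschitz functions $W_1,\dots,W_{K+1}:\Delta(\Theta)\to[0,1]$ and lotteries $X_k^\mu(m)$ such that the following hold for all $k\le K$ and $\mu\in\Delta(\Theta)$.
\begin{enumerate}
\item[(a)] The lotteries serve both parties well:
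\[
\sum_m\mu(m)U(X^\mu_k(m),m)\ge W_k(\mu)-\frac1K,\qquad
\sum_m\mu(m)V(X^\mu_k(m),m)\ge\phi(\bar\mu)-\rho^*-\frac2K .
\]
\item[(b)] For any plans $(q_m)_{m\in\Theta}$, with $\nu=\sum_m\mu(m)q_m^\Theta$,
\[
\sum_m\mu(m)U(X_k^\mu(m),q_m)\le W_{k+1}(\nu)+\frac2K+\Lambda\sum_m\mu(m)\|F(q_m)-F(m)\| .
\]
\item[(c)] For any plan $q$ and any $f\in\cF$, we have $U(x^f,q)\le W_{k+1}(q^\Theta)+\Lambda\|F(q)-f\|$.
\end{enumerate}
\end{lemma}

Think of $W_k(\mu)$ as the utility promised at level $k$ to an agent whose forecasts have histogram $\mu$. Part (b) says that undetected manipulation at level $k$ yields little more than what her true histogram is promised at level $k+1$.

\begin{mech}\label{M1}
Fix $\eta\in[0,1]$. Draw $k$ uniformly from $\{1,\dots,K\}$ and announce it. Divide time into \emph{blocks} of $L_k=LM^{k-1}$ periods and \emph{epochs} of $M$ blocks. The mechanism keeps a lottery $x(m)$ for each message $m$. Each epoch starts in \emph{regular mode}, with all lotteries uniform.
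\begin{enumerate}
\item After message $m_t$, draw $a_t$ from $P_t=(1-\frac1K)x(m_t)+\frac1K\mathrm{Unif}(\cA)$.
\item At the end of block $b$, let $\mu_b$ be the histogram of its messages. With $\mathbf 1_s$ denoting the unit vector at $s$, estimate the flags by
\[
\hat F_b(m)_a=\frac1{L_k}\sum_{t\in b:\ m_t=m,\ a_t=a}\frac{\mathbf 1_{s_t}}{P_t(a)} .
\]
\item In regular mode, the block's \emph{discrepancy} is $\sum_m\|\hat F_b(m)-\mu_b(m)F(m)\|$. If the discrepancies so far in this epoch sum to at most $\tau M$, the block \emph{passes}, and each lottery is updated by
\begin{equation}\label{update}
x(m)\leftarrow(1-\mu_b(m))\,x(m)+\mu_b(m)\,X_k^{\mu_b}(m).
\end{equation}
Otherwise the block \emph{fails}, and the rest of the epoch is in \emph{threat mode}.
\item In each threat-mode block $b$, use $x(m)=\sum_{g\in\cG}\alpha_b(g)x^g$ for every $m$. Afterwards, let $f_b$ be a point of $\cF$ nearest to $\sum_m\hat F_b(m)$. The weights $\alpha_b\in\Delta(\cG)$ are a calibrated prediction of $f_b$. They are computed from the epoch's earlier threat-mode blocks, as in Appendix \ref{A3}.
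\end{enumerate}
At the end, pay $\beta=\frac\eta T\sum_t\hat V(p_t,s_t)$. This requires Assumption \ref{As1} only if $\eta>0$.
\end{mech}

We explain the reasoning before stating the result. The principal would like to use $X_k^{\mu_b}$ during block $b$, but he learns $\mu_b$ only when the block is over. The update \eqref{update} delivers the same lotteries with a delay. It treats $x(m)$ as a well-mixed reservoir: each report of $m$ draws out one unit, and one unit of the lottery now owed is poured back in. Over an epoch, what is delivered differs from what is owed by at most one reservoir per message. A sincere agent therefore receives, up to small errors, at least
\[
Z_k=\text{the average of $W_k$ over the forecast histograms of consecutive $L_k$-period intervals}.
\]
By convexity of $\phi$, the principal then receives at least about $\phi(\bar\omega)-\rho^*$.

An insincere agent can earn a lottery in one block and consume it in another, where her true forecasts differ. However, this only mixes periods within an epoch. If she passes the audits, she is approximately imitating with the forecasts of the whole epoch. If she fails, the threats take over. Either way, she receives at most about $Z_{k+1}$. For a given $k$, the gain $Z_{k+1}-Z_k$ may be large. Its average over $k$ is at most $1/K$.

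Finally, consider a strategy that does as well as sincerity once the bonus is counted. It cannot earn much more stage-game utility, so it cannot earn a much smaller bonus. Hence it cannot be much worse for the principal.

\begin{theorem}[Upper Bound]\label{T2}
Let $T$ be large and run Mechanism \ref{M1}. Fix any environment, any forecasts, and any strategy of the agent. Let $\xi=1/K+\MC/\tau$, where $\MC$ is the miscalibration of that strategy.
\begin{enumerate}
\item The strategy satisfies $\E[\bar U]\le\E_{\mathrm{sincere}}[\bar U]+O(\xi)$.
\item If the agent plays sincerely, then $\PR\le\rho^*+\eta+O(\xi)$.
\item If Assumption \ref{As1} holds and $\eta>0$, then under the given strategy
\[
\PR\le\underbrace{\rho^*}_{\text{cost of imitation}}+\underbrace{\eta}_{\text{bonus}}
+\frac1\eta\Big(\underbrace{\SR}_{\text{agent's regret}}
+\underbrace{O(\MC/\tau)}_{\text{miscalibration}}
+\underbrace{O(1/K)}_{\text{manipulation}}\Big).
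\]
\end{enumerate}
\end{theorem}

Combining the two bounds gives the characterization. Let $\eta_T=K^{-1/2}$.

\begin{theorem}[Minimax Regret]\label{T3}
Suppose Assumption \ref{As1} holds. Let $R_T$ be the infimum, over mechanisms with $\beta\le\eta_T$, of the supremum of $\PR$ over all environments and all rational learners. Then
\[
\lim_{T\to\infty}R_T=\rho^*\qquad\text{and}\qquad R_T\le\rho^*+O\Big(\big(\tfrac{\log\log T}{\log T}\big)^{1/4}\Big).
\]
Without Assumption \ref{As1} and without any bonus, the limit is again $\rho^*$ if, in each environment, the agent uses the principal's preferred strategy among those within $\eta_T$ of optimal.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item The lower bound allows i.i.d.\ states, a prior over environments, and favorable tie-breaking. The upper bound, under Assumption \ref{As1}, needs none of these. Nor does it need the agent to have beliefs, by Proposition \ref{P1}.
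\item The proofs use only that $\phi$ is convex, bounded, and $1$-Lipschitz. They therefore characterize other guarantees too. For example, replacing $\phi$ by $\lambda\phi$ with $\lambda\in[0,1]$ shows when a fraction $\lambda$ of the best fixed policy's payoff can be guaranteed.
\item The feedback affects $\rho^*$ only through which pairs of plays have equal flags. Noise matters in the limit only if it makes different behaviors statistically identical.
\item An agent who feigns ignorance is imitating a garbling of her own type. With $s_t=(r_t,y_t)$, Theorem \ref{T3} thus also gives the optimal guarantee against the forward-looking informed agent discussed in the conclusion of CHJ.
\end{enumerate}
\end{remark}

\section{Conclusion}\label{S6}

We determined the principal's optimal long-run regret when a patient agent controls his data. It equals the cost of one static adverse selection problem, in which the agent privately knows the distribution of states and her information structure. A single direct mechanism attains this value on all state sequences, under a regret condition that rational agents satisfy even though the mechanism is responsive. Two qualifications apply.
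\begin{enumerate}
\item Convergence is only logarithmic in $T$. We have not shown that a slow rate is necessary. The mechanism establishes what is possible, and is not meant for practical horizons.
\item The result is a reduction. The mechanism takes an optimal menu as given, and we make no claim about the complexity of finding one.
\end{enumerate}

\paragraph{Further Work.}
The main quantitative question is whether polynomial rates are possible in every game. It would also be valuable to remove the agent's observation of past states. Her information would then depend on the policies, and she would have a motive to experiment. Finally, with several agents, a static characterization would have to account for their ability to punish one another.

\appendix

\section{Special Cases}\label{A1}

\subsection{Contract Design}

We return to the running example, with $\cP_0=\cP$. Payoffs are reported in their original units; an affine change puts them in $[0,1]$. Assumption \ref{As1} holds.

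\begin{prop}
With wages $\{0,1,3/2\}$, we have $\rho^*\ge1/6$. With wages $\{0,1\}$, we have $\rho^*\le0$.
\end{prop}
\begin{proof}
For the first claim, let A and B be the one-signal types from the introduction. Their benchmarks are $1$ and $1/3$. Suppose a menu tells B to work with probability $\alpha$. Then $u(\mathrm B)+v(\mathrm B)=\alpha/3$. Applying (IC2) to the play that always shirks gives $u(\mathrm B)\ge0$. So the regret at B is at least $(1-\alpha)/3$.

Type A imitates B by obeying with probability $2/3$ and shirking otherwise. She receives the same wages and saves $\alpha/3$ in costs, so $u(\mathrm A)\ge\alpha/3$. Since $u(\mathrm A)+v(\mathrm A)\le1$, the regret at A is at least $\alpha/3$. The two regrets sum to at least $1/3$.

For the second claim, fix a type. Let $\lambda$ be the probability of a trivial job. Let $\alpha$ be the probability of the signals whose label works at wage $1$. After those signals, the job is certainly moderate. The benchmark is $\max\{2\lambda,\lambda+\alpha\}$.

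Recommend work after exactly those signals. Independently, offer wage $1$ with probability $\alpha/(\lambda+\alpha)$, read as $0$ if $\alpha=0$. Expected wages and costs both equal $\alpha$. So $u=0$ and $v=2\lambda+\alpha$, which is at least the benchmark.

An imitator also earns wages $\alpha$ and succeeds with probability $\lambda+\alpha$. She must match the feedback after the recommendation to shirk, so her own jobs are trivial with probability at most $\lambda$. She therefore works with probability at least $\alpha$, and her utility is at most $0$. This gives (IC1). Using wage $0$ as every threat gives (IC2).
\end{proof}

\subsection{Bayesian Persuasion}

Here a policy is a trial that maps states to random outcomes, and a response maps outcomes to actions. Payoffs depend on the action and the state. The principal sees only the outcome and the action.

\begin{prop}
If $\cP$ contains a fully revealing trial and an uninformative trial, then $\rho^*\le0$.
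\end{prop}
\begin{proof}
Let type $\pi$ have state distribution $\zeta$, and let $u_0(\pi)$ be her optimal utility under the uninformative trial. Randomized maps from states to actions generate a polygon of payoff pairs that depends only on $\zeta$. Each of its points is achieved by a lottery over instructions that use the revealing trial.

Give $\pi$ the point that is best for the principal among those giving her at least $u_0(\pi)$, with ties broken in her favor. Her best response to any fixed trial produces a point satisfying this constraint, so $v(\pi)\ge\phi(\bar\pi)$. By convexity of the polygon, $u(\pi)=\max\{u_0(\pi),u_\zeta\}$, where $u_\zeta$ is her largest utility among the principal's favorite points.

Use the uninformative trial as every threat. This gives (IC2). Now suppose $\pi$ imitates $\pi'$. Under the revealing trial, the feedback shows both state and action. So imitation yields exactly $u(\pi')$, the two types have the same $\zeta$, and the information of $\pi'$ about the state is a garbling of that of $\pi$. Hence $u_0(\pi')\le u_0(\pi)$, and therefore $u(\pi')\le u(\pi)$. This gives (IC1).
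\end{proof}

In the drug approval game of CHJ, the principal's payoff depends only on the action, so Assumption \ref{As1} holds. For any finite set of trials that includes these two, his regret is asymptotically at most zero against every rational, privately informed regulator.

\section{Agent's Learning Problem}\label{A2}

\begin{proof}[Proof of Proposition \ref{P1}]
For part 1, let $\theta_t$ be an element of $\Theta$ nearest to $\E[\omega_t\mid\cI_t]$. The sincere strategy is available to the agent, so $\SR\le\epsilon$.

Fix any strategy. Given $\cI_t$, the past play and $(m_t,d_t)$ are independent of $y_t$. So, within a window and for each of the $n^2|\cD|$ values of $(\theta_t,m_t,d_t)$, the sum of $\omega_t-\E[\omega_t\mid\cI_t]$ over that group is a sum of martingale differences. The second moments of these sums, added over groups and coordinates, total at most $L$. By Cauchy--Schwarz, their expected $l_1$ norms total at most $\sqrt{n^2|\cD||\cC||\cY|L}$. Rounding adds at most $\delta$ per period.

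For part 2, we use the following calibration theorem (\cite{FV}; see \cite[Appendix C]{CHJ} for this form). For some $\alpha>0$ depending only on $|\cY|$, a randomized online algorithm produces $\zeta_t\in\Delta(\cY)$ such that, on every sequence of $L$ states,
\[
\frac1L\,\E\sum_\zeta\Big\|\sum_{t:\,\zeta_t=\zeta}(\mathbf 1_{y_t}-\zeta)\Big\|=O(L^{-\alpha}).
\]
The agent restarts this algorithm in each window. Under fixed policies she best responds to $\zeta_t$ with a fixed tie-breaking rule, which defines $c_t$. She lets $\theta_t$ be a fixed rounding to $\Theta$ of the signal with label $c_t$ and posterior $\zeta_t$. Under the direct mechanism she plays sincerely, so $\SR=0$. Both $c_t$ and $\theta_t$ are functions of $\zeta_t$, so the bound on $\MC$ follows from the triangle inequality.
\end{proof}

\section{Calibrated Forecasting of Flags}\label{A3}

Threat mode uses the following form of weak calibration \cite{KF}.

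\begin{lemma}\label{L2}
There is a deterministic rule that chooses $\alpha_b\in\Delta(\cG)$ from $f_1,\dots,f_{b-1}\in\cF$ such that, for every sequence of length at most $M$,
\[
\sum_{g\in\cG}\Big\|\sum_b\alpha_b(g)(f_b-g)\Big\|=O(\tau M).
\]
\end{lemma}
\begin{proof}
Let $(\chi_g)_{g\in\cG}$ be a continuous partition of unity on $\cF$, with $\chi_g(h)=0$ unless $\|h-g\|<\tau$. We choose points $h_b\in\cF$ and set $\alpha_b(g)=\chi_g(h_b)$. Define
\[
S_b(g)=\sum_{b'<b}\alpha_{b'}(g)(f_{b'}-h_{b'}).
\]
Consider the map that sends $h\in\cF$ to the Euclidean projection of $h+\sum_g\chi_g(h)S_b(g)$ onto $\cF$. By Brouwer's theorem it has a fixed point, which we take as $h_b$. Then
\[
\Big\langle\sum_g\alpha_b(g)S_b(g),\ f-h_b\Big\rangle\le0\qquad\text{for all }f\in\cF .
\]
Hence $\sum_g\|S_b(g)\|_2^2$ increases by at most $\|f_b-h_b\|_2^2\le2|\cA|$ per step. By Cauchy--Schwarz, the final vectors satisfy $\sum_g\|S(g)\|=O(\sqrt{|\cG|M})$. This is $O(\tau M)$, because $|\cG|\le\tau^2M$. Replacing $h_b$ by $g$ adds at most $\tau$ per step.
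\end{proof}

\section{Omitted Proofs}\label{A4}

\subsection{Proof of Theorem \ref{T1}}

\emph{Reduction to finitely many types.}
Consider the requirements $v(\pi)\ge\phi(\bar\pi)-\rho$ for all $\pi$. Add every instance of (IC1) and (IC2), relaxed by $2\epsilon$, for every $\epsilon>0$. Since $\rho<\rho^*$, no menu satisfies all of these closed conditions. By compactness, some finite subfamily is already inconsistent. Let $\epsilon$ be the smallest value that occurs in it (any value if none does), and let $\Pi$ be the finite set of types that occur.

Let $\mathcal X$ be the set of menus that satisfy the subfamily's incentive constraints, each relaxed by $2\epsilon$. It is nonempty, convex, and compact. On $\mathcal X$, we have $\max_{\pi\in\Pi}(\phi(\bar\pi)-v(\pi))>\rho$. Only finitely many coordinates matter, so the minimax theorem gives a prior on $\Pi$ under which the mean of $\phi(\bar\pi)-v(\pi)$ exceeds $\rho$ throughout $\mathcal X$.

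\emph{A mechanism defines a menu.}
Fix a mechanism and learners as in the theorem. For $\pi\in\Pi$ and each signal of positive probability, put
\[
x^\pi_i(p,r)=\frac1T\sum_{t=1}^T\Pr{}_\pi\big(p_t=p,\ r_t=r\mid i_t=i\big).
\]
Given $i_t$, the state $y_t$ is independent of $(p_t,r_t)$. Hence $u(\pi)=\E_\pi[\bar U]$ and $v(\pi)=\E_\pi[\bar V]$. By Jensen's inequality, the regret in environment $\pi$ is at least $\phi(\bar\pi)-v(\pi)$.

To define the threats, fix a response $r_0$ and a default message at every point where the agent speaks. Run the mechanism with default messages, drawing the feedback after policy $p$ from $f_{(p,r_0)}$. Let $x^f(p,r_0)$ be the expected frequency of $p$ in this run. Choose all remaining lotteries arbitrarily.

It remains to show that this menu lies in $\mathcal X$. The bonus lies in $[0,\epsilon]$ and the learners are $\epsilon$-rational. So no strategy in environment $\pi$ has $\E[\bar U]>u(\pi)+2\epsilon$. It therefore suffices to achieve the left side of each constraint by some strategy.

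\emph{Constraint (IC1).}
Suppose $\pi$ imitates $\pi'=(w_i)$ through $\kappa$. The agent of type $\pi$ simulates the learner of type $\pi'$. In each period she draws $(i,d)$ from $\kappa$, gives $i$ to the simulation as its signal, and lets it conduct the exchange of messages. If the policy is $p$ and the simulation responds $r$, she plays $d(p,r)$. After seeing $s_t$, she gives the simulation a fictitious state. She draws it from the conditional law of the state given $(i,p,r,s_t)$ in environment $\pi'$.

The signal $i$ is independent of the past and has probability $\|z^i\|=\|w_i\|$. Given $i$, the pair $(d,y_t)$ is independent of the past, the messages, and $a=(p,r)$. So $s_t$ has conditional law $F(z^i)_a/\|w_i\|=F(w_i)_a/\|w_i\|$. By induction, the mechanism and the simulation have the same joint law as in environment $\pi'$. Her expected average utility is therefore $\sum_iU(x^{\pi'}_i,z^i)$.

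\emph{Constraint (IC2).}
Suppose $\pi$ generates $z$ through $\kappa$. The agent sends default messages, draws $d$ from $\kappa$ in each period, and responds to $p$ with $d(p,r_0)$. The mechanism then faces exactly the process that defines $x^{F(z)}$. The pair $(d,y_t)$ is independent of $p_t$, so her expected average utility is $U(x^{F(z)},z)$. \qed

\subsection{Proof of Lemma \ref{L1}}

Fix the optimal menu. An \emph{offer} $o$ is a finite list of types $\pi_\ell$ with positive weights $\lambda_\ell$ that sum to one. List the signals of all these types, each multiplied by its type's weight, as $(w_i)_{i\in I}$. Let $I_\ell$ index those that come from $\pi_\ell$, and let $x_i$ be the lottery that the menu assigns to the corresponding signal. Set
\[
u(o)=\sum_iU(x_i,w_i)=\sum_\ell\lambda_\ell u(\pi_\ell).
\]
By convexity of $\phi$,
\begin{equation}\label{offer}
\sum_iV(x_i,w_i)\ge\phi\Big(\sum_iw_i\Big)-\rho^* .
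\end{equation}
A \emph{matching} of $\mu\in\Delta(\Theta)$ to $o$ is a nonnegative matrix $\gamma$ with $\sum_i\gamma(m,i)=\mu(m)$ for all $m$. Define
\[
\mathrm{cost}(o,\gamma)=\sum_i\Big\|w_i-\sum_m\gamma(m,i)m\Big\|,\qquad
W_k(\mu)=\sup_{o,\gamma}\big(u(o)-\Lambda_k\,\mathrm{cost}(o,\gamma)\big).
\]
The type $(\mu(m)m)_{m\in\Theta}$ can be matched at no cost, so $0\le W_k\le1$. Mixing two offers together with their matchings shows that $W_k$ is concave. Any matching of $\mu$ can be turned into a matching of $\mu'$ by changing its entries by $\|\mu-\mu'\|$ in total. So $W_k$ is $\Lambda_k$-Lipschitz.

For each $k\le K$ and $\mu$, choose $(o,\gamma)$ with value at least $\max\{0,W_k(\mu)-1/K\}$. Its cost is at most $1/\Lambda_k\le1/K$. Define
\[
X^\mu_k(m)=\sum_i\frac{\gamma(m,i)}{\mu(m)}\,x_i ,
\]
with an arbitrary choice when $\mu(m)=0$.

\emph{Part (a).}
We have $\sum_m\mu(m)U(X_k^\mu(m),m)=\sum_iU(x_i,\sum_m\gamma(m,i)m)$. This is at least $u(o)-\mathrm{cost}(o,\gamma)\ge W_k(\mu)-1/K$. The same calculation applies to $V$. Combine it with \eqref{offer} and $\|\sum_iw_i-\bar\mu\|\le\mathrm{cost}(o,\gamma)$ to obtain the second inequality.

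\emph{Part (b).}
Let $q^i=\sum_m\gamma(m,i)q_m$. This is a nonnegative measure on $\Theta\times\cD$, which we read as a play. The left side of (b) equals $\sum_iU(x_i,q^i)$. By \eqref{Hof}, there are plays $z^i$ with $F(z^i)=F(w_i)$ whose total distance $D$ from the plays $q^i$ satisfies
\begin{equation}\label{repair}
D\le H\sum_i\|F(q^i)-F(w_i)\|\le H\Big(\frac1{\Lambda_k}+\sum_m\mu(m)\|F(q_m)-F(m)\|\Big).
\end{equation}
Split each $z^i_d$ by label into signals $z^i_{d,c}$. Since $\|z^i\|=\|w_i\|$, the signals $z^i_{d,c}/\lambda_\ell$ with $i\in I_\ell$ form a type $\tilde\pi_\ell$. This type imitates $\pi_\ell$ by announcing $i$ and using rule $d$ after signal $(i,d,c)$. Let $\tilde o$ be the offer with types $\tilde\pi_\ell$ and weights $\lambda_\ell$. By (IC1),
\[
\sum_iU(x_i,z^i)\le u(\tilde o).
\]
Match $\nu$ to $\tilde o$ by sending mass $q^i(\theta,d)$ from $\theta$ to the signal $(i,d,c)$, where $c$ is the label of $\theta$. This matching has cost $D$. Hence $u(\tilde o)\le W_{k+1}(\nu)+\Lambda_{k+1}D$, and
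\[
\sum_iU(x_i,q^i)\le W_{k+1}(\nu)+(1+\Lambda_{k+1})D .
\]
Finally, $(1+\Lambda_{k+1})H\le2\Lambda_k/K\le\Lambda$. Substituting \eqref{repair} proves (b).

\emph{Part (c).}
By \eqref{Hof}, there is a play $z$ with $F(z)=f$ at distance $D\le H\|F(q)-f\|$ from $q$. Its pieces $z_{d,c}$ form a type $\tilde\pi$ that generates $z$. So $U(x^f,z)\le u(\tilde\pi)$ by (IC2). As in part (b), $q^\Theta$ can be matched to $\tilde\pi$ at cost $D$. Thus $U(x^f,q)\le W_{k+1}(q^\Theta)+(1+\Lambda_{k+1})D$, which proves (c). \qed

\subsection{Proof of Theorem \ref{T2}}

Expectations include the draw of $k$. We write $\avg_b$ for the average over all blocks, and $x_b(m)$ for the lottery in force during block $b$.

Let $q_{b,m}$ be the empirical distribution of $(\theta_t,d_t)$ over the periods of block $b$ with message $m$, chosen arbitrarily if there are none. Its realized counterpart is the vector $z_{b,m}$ given by
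\[
(z_{b,m})_d=\frac1{L_k}\sum_{t\in b:\ m_t=m,\ d_t=d}\omega_t .
\]
Reading $q_{b,m}$ as a play, define
\begin{align*}
e_b&=\sum_m\Big(\|z_{b,m}-\mu_b(m)q_{b,m}\|+\|\hat F_b(m)-F(z_{b,m})\|\Big),\\
U_b&=\sum_m\mu_b(m)U(x_b(m),q_{b,m}),
\end{align*}
and define $V_b$ in the same way as $U_b$. Since $F$ is $1$-Lipschitz,
\begin{equation}\label{flagerr}
\sum_m\|\hat F_b(m)-\mu_b(m)F(q_{b,m})\|\le e_b .
\end{equation}

\begin{lemma}\label{L3}
Under any strategy, $\E[\avg_be_b]\le\MC+\delta=\tau\xi$. Moreover, $\E[\bar U]$ and $\E[\bar V]$ are within $\xi$ of $\E[\avg_bU_b]$ and $\E[\avg_bV_b]$, respectively.
\end{lemma}
\begin{proof}
Each block is a union of windows. By the triangle inequality, the first terms of $e_b$ have expected average at most $\MC$.

Condition on $k$ and on the whole environment. The instruction $a_t$ is drawn after $(m_t,d_t)$ is chosen. So each coordinate of $L_k(\hat F_b(m)-F(z_{b,m}))$ is a sum of $L_k$ martingale differences. Each has conditional variance at most $1/P_t(a)\le K|\cA|$. The second terms of $e_b$ therefore have expectation at most $n|\cA||\cS|\sqrt{K|\cA|/L}$. By \eqref{sizes}, this is at most $\delta$ for large $T$.

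Taking the expectation over each $a_t$ shows that $\E[\bar U]$ is within $1/K$ of the expectation of $\avg_b\sum_mU(x_b(m),z_{b,m})$. The $1/K$ accounts for the uniform exploration. Replacing $z_{b,m}$ by $\mu_b(m)q_{b,m}$ changes this expectation by at most $\MC$. The same argument applies to $V$.
\end{proof}

The groups of the sincere strategy are unions of the groups of any other strategy, and $(\omega_t,\theta_t)$ does not depend on play. So the sincere strategy has the least miscalibration, and Lemma \ref{L3} applies to it with the same $\xi$.

\begin{lemma}\label{L4}
Under the sincere strategy,
\[
\E[\bar U]\ge\E[Z_k]-O(\xi)\qquad\text{and}\qquad\E[\bar V]\ge\E[\phi(\bar\omega)]-\rho^*-O(\xi).
\]
\end{lemma}
\begin{proof}
Now $q_{b,m}$ is the point mass at $(m,d_0)$, and $\mu_b$ is the histogram of forecasts. By \eqref{flagerr}, the discrepancy of block $b$ is at most $e_b$. An epoch can contain a failed block only if its $e_b$ sum to more than $\tau M$. By Markov's inequality and Lemma \ref{L3}, the expected fraction of such epochs is at most $\xi$.

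In any other epoch, \eqref{update} gives
\[
\mu_b(m)\big(X_k^{\mu_b}(m)-x_b(m)\big)=x_{b+1}(m)-x_b(m)\qquad(b=1,\dots,M),
\]
where $x_{M+1}$ is the value before the reset. The right side telescopes, and $U(x,m)\in[0,1]$ is linear in $x$. Hence
\[
\sum_{b=1}^MU_b\ge\sum_{b=1}^M\sum_m\mu_b(m)U(X_k^{\mu_b}(m),m)-n,
\]
and likewise for $V$. Apply Lemma \ref{L1}(a), the bound $n/M\le1/K$, and Lemma \ref{L3}. This proves the claim for $\bar U$. It also gives $\E[\bar V]\ge\E[\avg_b\phi(\bar\mu_b)]-\rho^*-O(\xi)$.

Let $\bar\theta$ be the average forecast. Since $\phi$ is convex and $1$-Lipschitz,
\[
\avg_b\phi(\bar\mu_b)\ge\phi(\bar\theta)\ge\phi(\bar\omega)-\|\bar\omega-\bar\theta\| .
\]
The last term has expectation at most $\MC$.
\end{proof}

\begin{lemma}\label{L5}
Under any strategy, $\E[\bar U]\le\E[Z_{k+1}]+O(\xi)$.
\end{lemma}
\begin{proof}
Fix a realization and an epoch, with blocks $1,\dots,M$. Let $\nu_b=\sum_m\mu_b(m)q_{b,m}^\Theta$ be the histogram of forecasts in block $b$, and let $\nu$ be the average of these histograms. The function $W_{k+1}$ is concave and Lipschitz on the simplex. So there is a linear function $\psi$ with $\psi\ge W_{k+1}\ge0$ on $\Delta(\Theta)$ and $\psi(\nu)=W_{k+1}(\nu)$.

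The epoch consists of $B$ passing blocks, then at most one failing block, then threat-mode blocks. We bound the three parts separately.

\emph{Passing blocks.} For each message $m$, define
\[
\Gamma_m(x)=\max_{q\in\Delta(\Theta\times\cD)}\Big(U(x,q)-\psi(q^\Theta)-\Lambda\|F(q)-F(m)\|\Big).
\]
This function is convex in $x$. Any two of its values differ by at most $1$, because $U(x,q)\in[0,1]$. Apply Lemma \ref{L1}(b) to the maximizing plans, and use $W_{k+1}\le\psi$ and the linearity of $\psi$. This gives
\begin{equation}\label{gamma}
\sum_m\mu(m)\Gamma_m(X^\mu_k(m))\le\frac2K\qquad\text{for every }\mu\in\Delta(\Theta).
\end{equation}
By convexity and \eqref{update}, for $b\le B$,
\[
\mu_b(m)\Gamma_m(x_b(m))\le\Gamma_m(x_b(m))-\Gamma_m(x_{b+1}(m))+\mu_b(m)\Gamma_m(X_k^{\mu_b}(m)).
\]
Sum over $b\le B$ and $m$, and use \eqref{gamma}, to obtain
\[
\sum_{b\le B}\sum_m\mu_b(m)\Gamma_m(x_b(m))\le n+\frac{2M}K .
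\]
The discrepancies of these blocks sum to at most $\tau M$. By \eqref{flagerr},
\[
\sum_{b\le B}\sum_m\mu_b(m)\|F(q_{b,m})-F(m)\|\le\tau M+\sum_{b\le B}e_b .
\]
Taking $q=q_{b,m}$ in the definition of $\Gamma_m(x_b(m))$ now yields
\[
\sum_{b\le B}U_b\le\sum_{b\le B}\psi(\nu_b)+n+\frac{2M}K+\Lambda\Big(\tau M+\sum_{b\le B}e_b\Big).
\]

\emph{The failing block.} Here $U_b\le1\le\psi(\nu_b)+1$.

\emph{Threat-mode blocks.} In this step, sums over $b$ range over threat-mode blocks. Let $q_b=\sum_m\mu_b(m)q_{b,m}$. Since $F(q_b)\in\cF$, inequality \eqref{flagerr} and the choice of $f_b$ give $\|f_b-F(q_b)\|\le2e_b$.

Let $N_g=\sum_b\alpha_b(g)$. When $N_g>0$, let $q^g=\sum_b\alpha_b(g)q_b/N_g$. By Lemmas \ref{L1}(c) and \ref{L2},
\begin{align*}
\sum_bU_b=\sum_gN_gU(x^g,q^g)
&\le\sum_b\psi(\nu_b)+\Lambda\sum_g\Big\|\sum_b\alpha_b(g)(F(q_b)-g)\Big\|\\
&\le\sum_b\psi(\nu_b)+\Lambda\Big(O(\tau M)+2\sum_be_b\Big).
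\end{align*}

Add the three bounds and divide by $M$. Since $\Lambda\tau=1/K$ and $n/M\le1/K$,
\[
\frac1M\sum_{b=1}^MU_b\le W_{k+1}(\nu)+O\Big(\frac1K\Big)+\frac{2\Lambda}M\sum_{b=1}^Me_b .
\]
An epoch has $L_{k+1}$ periods, so the average of $W_{k+1}(\nu)$ over epochs is $Z_{k+1}$. Take expectations and apply Lemma \ref{L3}.
\end{proof}

We can now prove the theorem. The variables $Z_1,\dots,Z_{K+1}\in[0,1]$ depend only on the forecasts, which are independent of $k$. Therefore
\[
\E[Z_{k+1}-Z_k]=\frac1K\,\E[Z_{K+1}-Z_1]\le\frac1K .
\]
Together with Lemmas \ref{L4} and \ref{L5}, this proves part 1. Part 2 follows from Lemma \ref{L4} and $\beta\le\eta$.

For part 3, Assumption \ref{As1} gives $\E[\beta]=\eta\,\E[\bar V]$ under every strategy. By the definition of $\SR$ and part 1,
\[
\eta\big(\E_{\text{sincere}}[\bar V]-\E[\bar V]\big)=\SR+\E[\bar U]-\E_{\text{sincere}}[\bar U]\le\SR+O(\xi).
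\]
Divide by $\eta$, and apply Lemma \ref{L4} and $\beta\le\eta\le1$. \qed

\subsection{Proof of Theorem \ref{T3}}

Since $\eta_T\to0$, Theorem \ref{T1} shows that the lower limit is at least $\rho^*$ in both versions of the problem.

For the upper bound, use the forecasts from part 1 of Proposition \ref{P1}. By \eqref{sizes}, every strategy has $\MC\le2\delta$ for large $T$, uniformly over environments. So $\xi\le3/K$.

A rational learner has $\SR\le0$. Part 3 of Theorem \ref{T2}, with $\eta=\eta_T$, then gives $\PR\le\rho^*+O(K^{-1/2})$. The stated rate follows from \eqref{sizes}.

With $\eta=0$, part 1 of Theorem \ref{T2} shows that the sincere strategy is within $O(1/K)$ of optimal. This is less than $\eta_T$ for large $T$. By part 2, the principal's regret under that strategy is at most $\rho^*+O(1/K)$. \qed

\end{document}
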